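\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[parfill]{parskip}
\usepackage{enumitem,booktabs,array}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conv}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\pb}{{}^{p}b}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ta}{\tilde a}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Jind}{\mathbf{J}}
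\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}

\title{The two-sided $p$-cells in type $E$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C08; Secondary 20F55, 14M15.}
\keywords{$p$-cells, $p$-canonical basis, exceptional Weyl groups, special representations, truncated induction, parity sheaves.}

\begin{document}

\begin{abstract}
We classify the two-sided cells of the $p$-canonical basis in types $E_6$, $E_7$ and $E_8$, for every prime $p$. They correspond to the irreducible characters that are $j$-induced from special characters of subsystems of $p$-power index. In type $E_8$ there are $70$, $51$ and $47$ of them for $p=2,3,5$, and $46$ otherwise.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $W$ be a Weyl group. The Kazhdan--Lusztig (KL) basis $b_w$ of its Hecke algebra has positive structure constants, and the pattern of these constants cuts $W$ into left, right and two-sided cells \cite{KL}. The two-sided cells have a classification in which the basis no longer appears. Each of them carries exactly one special character of $W$, and the degree of this character is the number of left cells it contains; see \cite{BV,Lu1}.

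Parity sheaves with coefficients in characteristic $p$ give a second basis with positive structure constants, the $p$-canonical basis $\pb_w$; see \cite{JMW,JW}. Its cells are the $p$-cells. This basis is far less accessible than the KL basis, since it depends on the ranks modulo $p$ of local intersection forms. One would therefore like to classify the $p$-cells without computing it.

\subsection{$p$-cells: What is known?}

The two-sided $p$-cells describe the thick tensor ideals of the modular Hecke category, and they are the possible apexes of its simple transitive $2$-representations. Their systematic study was begun by Jensen \cite{J}. He proved that in type $A$ they are the KL cells, and that in types $B$ and $C$ they refine the KL cells when $p$ is odd. Jensen and Patimo \cite{JP} studied their induction and restriction.

In exceptional types the available results come from machine calculation. Gibson computed the $p$-cells of $G_2$, $F_4$ and $E_6$ in the appendix to \cite{EJ}. The groups $E_7$ and $E_8$, of orders $2\,903\,040$ and $696\,729\,600$, are not covered there. For them, Miemietz, Roth and Tubbenhauer \cite{MRT} showed that the subregular cell is a $p$-cell for every $p$. To our knowledge, even the number of two-sided $p$-cells was unknown in these two types.

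\subsection{Contribution of this article}

Let $\Phi$ be the root system of $W$. We call $\Phi'\subseteq\Phi$ a \emph{$p$-subsystem} if it is the intersection of $\Phi$ with a sublattice of $p$-power index in $\bbZ\Phi$. An irreducible character of $W$ is \emph{$p$-special} if it is $j$-induced from a special character of the Weyl group of a $p$-subsystem.

\textbf{Main result.}
Let $W$ be of type $E_6$, $E_7$ or $E_8$ and let $p$ be any prime. In Theorems \ref{thm:E67} and \ref{thm:E8} we show that every two-sided $p$-cell carries exactly one $p$-special character. This gives a bijection between two-sided $p$-cells and $p$-special characters, and the degree of the character is the number of left $p$-cells in the two-sided $p$-cell.

The $p$-special characters that are not special are listed in Tables \ref{tab:E67} and \ref{tab:E8}. The numbers of two-sided $p$-cells, with the numbers of left $p$-cells in brackets, are as follows.
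\[
\begin{array}{c|cccc}
 & p=2 & p=3 & p=5 & p\geq 7\\ \hline
E_6 & 20\ (742) & 18\ (662) & 17\ (652) & 17\ (652)\\
E_7 & 45\ (7624) & 37\ (6504) & 35\ (6364) & 35\ (6364)\\
E_8 & 70\ (134756) & 51\ (106192) & 47\ (102216) & 46\ (101796)
\end{array}
\]
Type $E_6$ is included because our induction passes through it. We do not use the earlier computations.

The result is a classification in the same sense as the one by special characters in characteristic zero. We do not list the elements of each cell. Lemma \ref{lem:PF} characterizes them by their action on the $p$-special representations.

\subsection{The proof in a nutshell}

The starting point is the Perron--Frobenius description of special characters, due to Kildetoft and Mazorchuk \cite{KM} and Lusztig \cite{Lu3}. It identifies the two-sided $p$-cells with those irreducible representations in which the $p$-canonical basis preserves a cone. We bound the number of these from both sides.

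For the lower bound we localize Soergel bimodules, following Hazi \cite{Ha} and Williamson \cite{Wi}. This shows that a polynomial which is positive for a $p$-subsystem remains positive for $\Phi$, so every $p$-special representation has an invariant cone.

For the upper bound we first prove that the full twist has a single eigenvalue on each $p$-cell. Restriction to parabolic subgroups then reduces the problem to Lusztig's cuspidal families, in types $D_4$, $E_6$, $E_7$ and $E_8$. In these families we rule out the unwanted characters one by one. The primes enter through local intersection forms that compare the longest elements of two parabolic subgroups. These forms are Euler classes on products of Grassmannians, with values $2$, $3$ and $5$.
\[
\begin{tikzpicture}[every node/.style={font=\small},
box/.style={draw,rounded corners=6pt,text width=3.1cm,minimum height=1.2cm,align=center},
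arr/.style={-{Stealth},thick}]
\node[box] (a) at (0,0) {Euler classes bound the cuspidal families};
\node[box] (b) at (4.3,0) {truncated induction bounds all families};
\node[box] (c) at (8.6,0) {$p$-subsystems attain the bound};
\draw[arr] (a)--(b); \draw[arr] (b)--(c);
\end{tikzpicture}
\]
The only case-by-case input, apart from these Euler classes, is ordinary character theory of Weyl groups.

\subsection{Structure of this article}

Section \ref{sec:background} fixes notation and recalls the facts on families that we need. Section \ref{sec:tools} contains the general results on $p$-cells. Section \ref{sec:reduction} gives the reduction to cuspidal families. Types $E_6$ and $E_7$ are treated in Section \ref{sec:E67}, and type $E_8$ in Section \ref{sec:E8}.

\section{Background}\label{sec:background}

\subsection{The $p$-canonical basis and $p$-cells}

\subsubsection{Weyl groups}
Throughout, $\Phi$ is a simply laced root system spanning a Euclidean space $V$. It has positive roots $\Phi^+$, Weyl group $W$ and simple reflections $S$. For $I\subseteq S$ we write $\Phi_I$, $W_I$ and $w_I$ for the parabolic subsystem, the parabolic subgroup and its longest element, and $\Res_I$ for restriction to $W_I$. We put $w_0=w_S$. All representations of $W$ are real.

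\begin{conv}[Labelling]
We number the simple roots as in Bourbaki. In type $D_4$ the central node is $2$. In type $E_n$ the nodes $1,3,4,\dots,n$ form a chain and $2$ is joined to $4$.
\end{conv}

\subsubsection{The basis}
The Hecke algebra has standard basis $\delta_w$ over $\bbZ[v^{\pm1}]$, with $\delta_s^2=(v^{-1}-v)\delta_s+1$ and $b_s=\delta_s+v$. Let $\Bbbk$ be an algebraically closed field of characteristic $p$, and let $\cH$ be the Hecke category over $\Bbbk$ \cite{EW}. We use a Demazure surjective realization with linearly independent simple roots. The indecomposable objects of $\cH$ are the shifts of objects $B_w$, and $\pb_w$ is the class of $B_w$. It is also the character of an indecomposable parity sheaf on the flag variety.

We use the following properties. For the first three see \cite{JW,JMW}, and for the last see \cite[Corollary 3.10]{J} and \cite[Section 2.2]{MRT}.
\begin{enumerate}[label=(P\arabic*)]
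\item\label{P1} The coefficients of $\pb_w$ in the KL basis, and the structure constants of the $p$-canonical basis, lie in $\bbZ_{\geq0}[v^{\pm1}]$.
\item\label{P2} The basis is compatible with $w\mapsto w^{-1}$, with diagram automorphisms and with direct products. Moreover $\pb_{w_I}=b_{w_I}$.
\item\label{P3} The element $v^{-\ell(w)}\,\pb_w$ is a $\bbZ[v^{\pm2}]$-combination of the $v^{-\ell(y)}\delta_y$.
\item\label{P4} The $p$-canonical basis of $W_I$ is part of that of $W$. If $u\in W_I$ and $x$ is minimal in $W_Ix$, then $\pb_{ux}-\pb_u\delta_x$ is supported on cosets strictly below $W_Ix$ in the Bruhat order.
\end{enumerate}

\subsubsection{Cells}
Let $A=\bbR W$ and let $c_w\in A$ be the value of $\pb_w$ at $v=1$. Thus $c_s=1+s$ and $c_{w_I}=\sum_{u\in W_I}u$. We write $A^+$ for the set of nonnegative combinations of the $c_w$.

Put $x\leq y$ if $c_y$ occurs in $c_uc_xc_{u'}$ for some $u,u'$. The equivalence classes are the \emph{two-sided $p$-cells}, and the identity forms the smallest one. Taking $u'=1$ defines the \emph{left $p$-cells}. By \ref{P1}, nothing is lost by setting $v=1$.

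A left $p$-cell $\cL$ gives a \emph{left cell module} $M_\cL$, and a two-sided $p$-cell $\J$ gives a bimodule $A_\J=A_{\geq\J}/A_{>\J}$. Both have bases consisting of images of the $c_w$. As $A$ is semisimple, there is a partition
\[
\Irr W=\bigsqcup_\J\Irr_\J\qquad\text{with}\qquad A_\J\cong\bigoplus_{E\in\Irr_\J}\End(E).
\]
For $E\in\Irr_\J$ we have
\begin{equation}\label{eq:apex}
c_wE\neq0\ \Longrightarrow\ w\leq\J,\qquad\text{and}\qquad c_wE\neq0\text{ for some }w\in\J .
\end{equation}

The next lemma is known \cite{J,JP}.

\begin{lemma}\label{lem:restrict}
The module $\Res_IM_\cL$ is a direct sum of left cell modules of $W_I$.
\end{lemma}
\begin{proof}
By \ref{P4}, the cosets $W_Ix$ give a filtration of $A$ by $W_I$-submodules spanned by basis elements. Each subquotient is $\bbR W_I$ with its $p$-canonical basis. The induced filtration of $M_\cL$ has subquotients which are based subquotients of $\bbR W_I$, and these are filtered by left cell modules.
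\end{proof}

\subsection{Characters of Weyl groups}

General references for this subsection are \cite{Lu1,GP,Ca}.

\subsubsection{Invariants}
For $E\in\Irr W$, let $b(E)$ be the least $i$ such that $E$ occurs in $S^i(V)$. We write $d_b$ for the character of degree $d$ with $b(E)=b$. Let $a(E)$ be Lusztig's $a$-invariant, which is $0$ for the trivial character, and put $\ta(E)=a(E\otimes\sgn)$. The sum of all reflections acts on $E$ by the scalar
\begin{equation}\label{eq:omega}
\omega(E)=\ta(E)-a(E).
\end{equation}
If $E'$ is a constituent of $\Res_IE$, then
\begin{equation}\label{eq:res}
a(E')\leq a(E)\qquad\text{and}\qquad\ta(E')\leq\ta(E).
\end{equation}
In particular, $E^{W_I}\neq0$ implies $\ta(E)\geq\ell(w_I)$.

\subsubsection{Families}
For the KL basis, the sets $\Irr_\bc$ attached to the two-sided cells $\bc$ are Lusztig's \emph{families}. The functions $a$ and $\ta$ are constant on a family, and $\ta$ is strictly increasing along the order on cells. Tensoring with $\sgn$ permutes the families. Each family contains one \emph{special} character, characterized by $a(E)=b(E)$.

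The numbers of families of each size are as follows.
\begin{equation}\label{eq:sizes}
\begin{array}{c|ccccc}
\text{size}&1&2&3&5&17\\ \hline
E_6&14&0&2&1&0\\
E_7&24&1&8&2&0\\
E_8&23&2&16&4&1
\end{array}
\end{equation}

\subsubsection{Truncated induction}
For $E'\in\Irr W_I$, let $\Jind(E')$ be the part of $\Ind_{W_I}^WE'$ on which $a$ takes the value $a(E')$. A family $\cF$ is \emph{non-cuspidal} if there are $I\subsetneq S$ and a family $\cF'$ of $W_I$ such that
\begin{equation}\label{eq:lift}
E'\mapsto\Jind(E')\qquad\text{or}\qquad E'\mapsto\Jind(E'\otimes\sgn)\otimes\sgn
\end{equation}
is a bijection $\cF'\to\cF$. Among the nontrivial irreducible parabolic subgroups of $E_8$, only $D_4$, $E_6$, $E_7$ and $E_8$ have a cuspidal family. Each has exactly one, of size $3$, $5$, $2$ and $17$ respectively \cite[8.1]{Lu1}.

In types $D_4$, $E_6$ and $E_7$, the cuspidal family consists of all characters with $\omega=0$. In type $E_8$ the cuspidal family has $\omega=0$ and $a=16$, and the only other character with $\omega=0$ is $2100_{20}$, which has $a=20$.

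Finally, let $W'\subseteq W$ be a reflection subgroup and let $E'\in\Irr W'$ be special. Then $E'$ occurs once in $S^{b(E')}(V)$. The $W$-module that it generates there is irreducible, and is denoted by $j_{W'}^W(E')$ \cite[Section 5.2]{GP}.

\section{Tools for studying $p$-cells}\label{sec:tools}

\subsection{Invariant cones}

\begin{definition}[$p$-positive]
We call $E\in\Irr W$ \emph{$p$-positive} if it contains a closed convex cone $\cK\neq0$ with $\cK\cap-\cK=0$ and $A^+\cK\subseteq\cK$.
\end{definition}

Such a cone spans $E$. The following lemma is essentially contained in \cite{KM}. We include a proof because we need the element $z_\J$.

\begin{lemma}\label{lem:PF}
For each two-sided $p$-cell $\J$ there is a $p$-positive $E_\J\in\Irr_\J$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Some $z_\J=\sum_{w\in\J}z_wc_w$ with all $z_w>0$ acts on $E_\J$ as a projection of rank one, and as zero on the other members of $\Irr_\J$.
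\item $E_\J$ occurs exactly once in $M_\cL$ for every left $p$-cell $\cL\subseteq\J$. Hence $\J$ contains $\dim E_\J$ left $p$-cells.
\item For $w\in W$ and $\cL\subseteq\J$, we have $w\leq\J\iff c_wE_\J\neq0\iff c_wM_\cL\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \ref{P2}, the element $t=\sum_{w\in W}c_w$ is self-adjoint on every representation. The operator $x\mapsto txt$ on $A_\J$ has a strictly positive matrix. Its eigenvalues are the products of two eigenvalues of $t$ on the same $E\in\Irr_\J$.

By the Perron--Frobenius theorem its spectral radius is a simple eigenvalue. So the largest modulus of an eigenvalue of $t$ on $\bigoplus_{E\in\Irr_\J}E$ is attained only once, say by the eigenvalue $\lambda$ on $E_\J$. The positive eigenvector in $A_\J$ is a multiple of the projection onto this eigenline. The multiple is positive because the square of the eigenvector has nonnegative coefficients. This proves (a), and shows that $\lambda>0$.

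The transposed operator has a positive eigenvector $\varphi$, and we have $tz_\J=\lambda z_\J$ and $\varphi(tx)=\lambda\varphi(x)$ in $A_\J$. So left multiplication by $t$ has a strictly positive eigenvector on each side. A nonnegative matrix with this property is the direct sum of its irreducible diagonal blocks, and all of them have the same spectral radius. Here the blocks are the left $p$-cells. Thus $\lambda$ is a simple eigenvalue of $t$ on each $M_\cL$, with a strictly positive eigenvector $u_\cL$. This proves (b). The vector $u_\cL$ lies in the copy of $E_\J$, so intersecting that copy with the positive orthant of $M_\cL$ shows that $E_\J$ is $p$-positive.

For (c), suppose that $c_wE_\J=0$. Then $c_w$ kills every $u_\cL$, hence every $M_\cL$ by positivity, hence $A_\J$. By positivity again, every $c_y$ with $y\geq w$ kills $A_\J$. Therefore $w\not\leq\J$. The other implications follow from (b) and \eqref{eq:apex}.
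\end{proof}

\begin{lemma}\label{lem:top}
Let $E$ be $p$-positive and let $K\subseteq S$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\J$ be maximal among the two-sided $p$-cells of $W_K$ for which $\Irr_\J$ contains a constituent of $\Res_KE$. Then $E_\J$ occurs in $\Res_KE$.
\item If $I\subseteq K$ and $E^{W_I}\neq0$, then $\Res_KE$ has a $p$-positive constituent $E'$ with $\ta(E')\geq\ell(w_I)$.
\end{enumerate}
In particular, $\J\mapsto E_\J$ is a bijection from the two-sided $p$-cells of $W$ to the $p$-positive representations.
\end{lemma}
\begin{proof}
Some $c_w$ with $w\in\J$ is nonzero on $E$, and hence on its cone. The cone contains no line, so $z_\J$ is nonzero on $E$. By \eqref{eq:apex}, maximality and Lemma \ref{lem:PF}(a), the only constituent on which $z_\J$ can be nonzero is $E_\J$. This proves (a), and the case $K=S$ gives the last assertion.

In (b), we can choose $\J\geq w_I$ by \eqref{eq:apex}. Then $E_\J$ has nonzero $W_I$-invariants by Lemma \ref{lem:PF}(c).
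\end{proof}

Both lemmas also hold for the KL basis, with the same proofs.

\subsection{Subsystems}

The next lemma is an instance of the localization of Soergel bimodules studied in \cite{Ha,Wi}.

\begin{lemma}\label{lem:localize}
Let $\phi\colon\bbZ\Phi\to\bbZ/p$ be a homomorphism. Let $\Phi'=\Phi\cap\ker\phi$, with positive roots $\Phi'^+=\Phi'\cap\Phi^+$ and Weyl group $W'$. Put $D=\{y\in W\mid y\Phi'^+\subseteq\Phi^+\}$. Then
\[
c_w=\sum_{y\in D}y\,a_y,
\]
where each $a_y$ is a nonnegative combination of $p$-canonical basis elements of $\bbR W'$.
\end{lemma}
\begin{proof}
By \ref{P2} it suffices to prove the mirror statement, for the cosets $W'y$ with $y\in D^{-1}$. We use Abe's description of $\cH$ \cite{Ab}. Its objects are bimodules over a polynomial ring $R$, equipped with a $W$-grading over the fraction field. The dimensions of the graded pieces of $B_w$ are the coefficients of $c_w$. Let $R_y$ denote the standard bimodules, and $B'_u$ the indecomposable objects for $W'$ in the same realization.

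Since the simple roots are independent, $\phi$ gives a maximal ideal $\mathfrak m\subset R$ that contains exactly the roots in $\Phi'$. It is fixed by $W'$. We claim that if $B$ is a Bott--Samelson object, then $R_{\mathfrak m}\otimes_RB$ is a direct sum of objects
\[
R_{\mathfrak m}\otimes_RB'\otimes_RR_y,
\]
with $y\in D^{-1}$ and $B'$ a Bott--Samelson object for $W'$. Indeed, $R_y\otimes_RB_s\cong(R\otimes_{R^t}R)\otimes_RR_y$, where $t=ysy^{-1}$. If $t\in W'$, then $t$ is a simple reflection of $W'$. Otherwise $ys\in D^{-1}$, and the root of $t$ acts invertibly on the right of $R_{\mathfrak m}\otimes_RB'$, so that $R\otimes_{R^t}R$ can be replaced by $R\oplus R_t$. The claim follows by induction.

Morphisms respect the $W$-grading. So the idempotent defining $B_w$ acts separately on the parts belonging to the different cosets $W'y$.

Each $R_{\mathfrak m}\otimes_RB'_u$ has a local endomorphism ring. To see this, note that the structure constants of the double leaves basis for $W'$ are polynomials in the roots of $\Phi'$ \cite{EW}, and the idempotent defining $B'_u$ can be chosen with coefficients of the same kind. Hence $\End(B'_u)$ has the same fibre at $\mathfrak m$ as at the origin, and the latter is local.

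By the Krull--Schmidt theorem, $R_{\mathfrak m}\otimes_RB_w$ is therefore a direct sum of objects $R_{\mathfrak m}\otimes_RB'_u\otimes_RR_y$. Comparing dimensions gives the lemma.
\end{proof}

\begin{lemma}\label{lem:lower}
Every $p$-special representation is $p$-positive.
\end{lemma}
\begin{proof}
Say that a polynomial $f\in S(V)$ is \emph{positive for $\Phi$} if every $c_wf$ is nonnegative on the dominant chamber. These polynomials form a closed convex cone, which is stable under $A^+$ and contains no line. So it suffices to find a nonzero one in each $p$-special representation.

A special representation $E\subseteq S^{b(E)}(V)$ contains one, by the theory of Goldie rank polynomials; see \cite{Jo,BV} and \cite[Chapter 14]{Ja}. Namely, there is a simple highest weight module $L$ whose Bernstein degree, in its coherent family, is a nonzero polynomial $f\in E$. At $v=1$ the KL basis elements act by projective functors. These are exact and do not raise the Gelfand--Kirillov dimension, so they send $f$ to polynomials that are nonnegative on the dominant chamber. By \ref{P1} the same is true of the $c_w$.

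Now let $\Phi'$ be as in Lemma \ref{lem:localize}, and let $f$ be positive for $\Phi'$. For dominant $\xi$ we have
\[
(c_wf)(\xi)=\sum_{y\in D}(a_yf)(y^{-1}\xi)\geq0,
\]
because each $y^{-1}\xi$ is dominant for $\Phi'$. So $f$ is positive for $\Phi$. Any $p$-subsystem is reached by a chain of such steps, and the lemma follows.
\end{proof}

The proof also shows that, for the KL basis, $E_\bc$ is the special character of the cell $\bc$.

\begin{lemma}\label{lem:order}
Let $\bc\leq\bc'$ be two-sided KL cells, and let $\J$, $\J'$ be the $p$-cells with $E_\J=E_\bc$ and $E_{\J'}=E_{\bc'}$. Then $\J\leq\J'$.
\end{lemma}
\begin{proof}
Let $x\in\J$. Some $b_y$ occurring in $\pb_x$ is nonzero on $E_\bc$, so $y\leq\bc\leq\bc'$ in the KL order. Hence $b_y$ is nonzero on $E_{\bc'}$. All KL basis elements preserve a common cone in $E_{\bc'}$, so $c_xE_{\bc'}\neq0$.
\end{proof}

\subsection{The half twist}

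For the KL basis the next lemma goes back to Mathas \cite{Ma}. For the $p$-canonical basis it is part of a conjecture of Elias and Jensen \cite{EJ}. We prove the part that we need.

\begin{lemma}\label{lem:twist}
Let $\J$ be a two-sided $p$-cell.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a sign $\varepsilon$ such that left multiplication by $\varepsilon w_0$ permutes the basis of $A_\J$.
\item The function $\omega$ is constant on $\Irr_\J$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Step 1: Rouquier complexes.} Let $F_w\in K^b(\cH)$ be the Rouquier complex of class $\delta_w$. It is invertible; see \cite{ARV}. Put $F=F_{w_0}$. For $s\in S$ let $s'=w_0sw_0$ and $u=w_0s$. Then $F_uB_s\simeq B_{s'}F_u$. Indeed, $u$ is a length-additive product of elements of rank two parabolic subgroups, each conjugating one simple reflection to the next, and in rank two the relation is standard. Since $F_sB_s\simeq B_s(-1)\simeq B_sF_s$, we obtain $FB_s\simeq B_{s'}F$.

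Let $B$ be the direct sum of the Bott--Samelson objects of all reduced words. It follows that $FB\simeq BF$.

\textbf{Step 2: An abelian category.} Consider the $\Bbbk$-linear functors from $\cH$, with its degree zero morphisms, to finite-dimensional vector spaces which vanish on all but finitely many indecomposable objects. They form an abelian category of finite length. Its simple objects $L_{x,j}$ correspond to the objects $B_x(j)$.

Let $\mathcal N$ be the Serre quotient of the functors supported on $\{x\leq\J\}$ by those supported on $\{x<\J\}$. The rule $N\mapsto N(X\otimes-\otimes X')$ defines an exact endofunctor of $\mathcal N$ for all $X,X'\in\cH$. So we have an exact functor and two mutually inverse autoequivalences of $D^b(\mathcal N)$,
\[
\mathsf TN=N(B\otimes-\otimes B),\qquad\mathsf FN=N(F\otimes-),\qquad\mathsf GN=N(F^{-1}\otimes-).
\]
By Step 1, $\mathsf T$ commutes with $\mathsf F$ and $\mathsf G$.

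\textbf{Step 3: All simple objects behave alike.} The matrix $T_{xy}=\sum_j[\mathsf TL_{x,0}:L_{y,j}]$, for $x,y\in\J$, is strictly positive. Let $d>0$ satisfy $Td=\lambda d$, and extend $d(L_{x,j})=d_x$ to an additive function on $\mathcal N$. Then $d(\mathsf TN)=\lambda d(N)$.

Put $h^i(N)=d(H^i(\mathsf FN))$. This function is subadditive on short exact sequences and satisfies $h^i(\mathsf TN)=\lambda h^i(N)$. So the vector $h^i=(h^i(L_{x,0}))_x$ satisfies $Th^i\geq\lambda h^i$ in every coordinate. Pairing with the positive left eigenvector of $T$ shows that equality holds. Hence $h^i$ is a multiple of $d$.

Thus the set of $i$ with $H^i(\mathsf FL)\neq0$ is the same for all simple objects $L$. Let $l$ and $r$ be its minimum and maximum. The functor $H^l\mathsf F$ is left exact and $H^r\mathsf F$ is right exact, so neither kills a nonzero object. Define $l'$ and $r'$ for $\mathsf G$ in the same way. Then $\mathsf G\mathsf FL\cong L$ has nonzero cohomology in degrees $l+l'$ and $r+r'$. Both degrees are therefore zero, which forces $l=r$ and $l'=r'=-r$.

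\textbf{Step 4: Conclusion.} Take Euler characteristics. On the subquotient of the Hecke algebra with basis $(\pb_x)_{x\in\J}$, left multiplication by $(-1)^r\delta_{w_0}$ and by its inverse both have matrices over $\bbZ_{\geq0}[v^{\pm1}]$. These matrices must be monomial, with powers of $v$ as nonzero entries. This proves (a).

Some power of the central element $\delta_{w_0}^2$ now acts by a diagonal matrix. It commutes with multiplication on both sides by the class of $B$, whose matrix has no zero entry. So it is a scalar. On the module corresponding to $E$, the element $\delta_{w_0}^2$ acts by $v^{-2\omega(E)}$ \cite[Theorem 9.2.2]{GP}. This proves (b).
\end{proof}

\subsection{Local intersection forms}

Let $G$ be a complex semisimple group with root system $\Phi$, and let $P_I$ denote its standard parabolic subgroups. For $I,K\subseteq S$, let
\[
e(I,K)\in H^*(P_I/P_{I\cap K},\bbZ)
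\]
be the Euler class of the homogeneous vector bundle with fibre $\mathfrak p_K/\mathfrak p_{I\cap K}$. Up to sign, its Chern roots are the roots in $\Phi_K^+\setminus\Phi_I$.

\begin{lemma}\label{lem:euler}
If $e(I,K)$ is nonzero modulo $p$, then $w_K\leq w_I$. Consequently, a $p$-positive representation with nonzero $W_I$-invariants has nonzero $W_K$-invariants.
\end{lemma}
\begin{proof}
Put $Q=P_{I\cap K}$ and consider the multiplication map
\[
\pi\colon P_I\times^QP_K/Q\longrightarrow G/P_I.
\]
The complex $\pi_*\Bbbk$ is parity \cite[Section 4.1]{JMW}. The fibre over the base point is $P_I/Q$, and its normal bundle has Euler class $e(I,K)$. The intersection form at the base point is therefore $(\alpha,\beta)\mapsto\int\alpha\beta\,e(I,K)$. Its rank modulo $p$ is the number of shifted skyscraper summands of $\pi_*\Bbbk$ \cite[Section 3]{JMW}. This rank is positive by Poincar\'e duality.

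Now pull back to the full flag variety. The skyscraper becomes the parity sheaf of $w_I$. The character of the pullback of $\pi_*\Bbbk$ is $b_{w_I}b_{w_K}b_{w_I}$, divided by the square of the Poincar\'e polynomial of $W_{I\cap K}$ and by a power of $v$. Hence $c_{w_I}$ occurs in $c_{w_I}c_{w_K}c_{w_I}$. The last assertion follows from Lemma \ref{lem:PF}(c).
\end{proof}

\begin{lemma}\label{lem:values}
In each of the following cases, $e(K,I)$ is nonzero modulo every prime.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Type $D_4$, with $I=\{1,3,4\}$ and $K=\{1,2\}$. Here $e(I,K)$ is nonzero modulo $p$ for $p\neq2$.
\item Type $E_6$, with $I=S\setminus\{4\}$ and $K=\{2,3,4,6\}$. Here $e(I,K)$ is nonzero modulo $p$ for $p\neq3$.
\item Type $E_8$, with $I=S\setminus\{5\}$ and $K=\{1,2,4,5,6,7\}$. Here, with $K'=\{2,3,4,5,7,8\}$, the class $e(I,K')$ is nonzero modulo $p$ for $p\neq5$.
\end{enumerate}
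\end{lemma}
\begin{proof}
In all these cases the dual of the bundle defining $e(I,K)$ is a sum of irreducible homogeneous bundles, one for each $k\in K\setminus I$. The highest weight of the summand for $k$ is the sum of the fundamental weights of the neighbours of $k$ in $I$. The same holds for the pairs $(K,I)$ and $(I,K')$. Writing $\mathcal S$ and $\mathcal Q$ for the tautological bundles, we obtain the following.
\[
\begin{array}{c|c|c|c|c}
&\text{class}&\text{variety}&\text{dual bundle}&\text{integral}\\ \hline
D_4&e(K,I)&\bbP^2&\mathcal O(1)^{\oplus2}&1\\
&e(I,K)&\bbP^1\times\bbP^1&\mathcal O(1,1)^{\oplus2}&2\\ \hline
E_6&e(K,I)&\Gr(2,4)&\mathcal Q\oplus\mathcal O(1)^{\oplus2}&\sigma_2\sigma_1^2=1\\
&e(I,K)&\bbP^2\times\bbP^2&(\mathcal Q\boxtimes\mathcal O(1))^{\oplus2}&(h_1^2+h_1h_2+h_2^2)^2=3\\ \hline
E_8&e(K,I)&\Gr(3,6)&(\Lambda^2\mathcal S^*)^{\oplus2}\oplus\mathcal Q&\sigma_{21}^2\sigma_3=1
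\end{array}
\]
Finally, $\pm e(I,K')$ is the top Chern class of $\Lambda^2\mathcal Q\boxtimes\mathcal O(1)$ on $\bbP^4\times\bbP^3$. Its product with the hyperplane class $h$ of $\bbP^4$ has integral $\int_{\bbP^4}h\,c_3(\Lambda^2\mathcal Q)$. Since $c(\Lambda^2\mathcal Q)=(1-2h)/(1-h)^5$, this equals $35-30=5$.
\end{proof}

\section{Reduction to cuspidal families}\label{sec:reduction}

\subsection{Covering sets}

\begin{definition}[Covering set]
A constituent of a left cell module $M$ is \emph{leading} if its $a$-value is maximal among the constituents of $M$. A subset $X$ of a family $\cF$ is \emph{covering} if every left cell module with a leading constituent in $\cF$ has a constituent in $X$.
\end{definition}

By \eqref{eq:omega} and Lemma \ref{lem:twist}(b), the leading constituents are also those with maximal $\ta$-value. For a direct product of Weyl groups, a product of covering sets is covering.

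\begin{lemma}\label{lem:lift}
A bijection $\cF'\to\cF$ as in \eqref{eq:lift} sends covering sets to covering sets.
\end{lemma}
\begin{proof}
Consider the first map in \eqref{eq:lift}, and let $X'\subseteq\cF'$ be covering. Let $E=\Jind(E')\in\cF$ be a leading constituent of a left cell module $M$. By Lemma \ref{lem:restrict}, $E'$ lies in a left cell module $M'$ of $W_I$ which is a summand of $\Res_IM$. By \eqref{eq:res}, $E'$ is leading in $M'$. Hence $M'$ contains some $E_1'\in X'$.

Let $E_1$ be a constituent of $M$ whose restriction contains $E_1'$. Then
\[
a(E)=a(E_1')\leq a(E_1)\leq a(E).
\]
So $E_1$ occurs in $\Jind(E_1')$, which is irreducible. Thus $E_1$ lies in the image of $X'$. For the second map, argue with $\ta$ in place of $a$.
\end{proof}

\begin{lemma}\label{lem:count}
Suppose that each family $\cF$ of $W$ has a covering set $X_\cF$, and a subset $Y_\cF$ of $p$-positive representations with $|Y_\cF|=|X_\cF|$. Then the sets $Y_\cF$ contain all $p$-positive representations. Moreover, the $p$-positive constituent of every left cell module is leading.
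\end{lemma}
\begin{proof}
Given $\J$, choose a member of $\Irr_\J$ with maximal $a$-value, and let $\cF$ be its family. It is leading in some left cell module, so there is $x(\J)\in\Irr_\J\cap X_\cF$. The map $x$ is injective. Therefore the number of two-sided $p$-cells is at most $\sum|X_\cF|=\sum|Y_\cF|$. By Lemma \ref{lem:top}, equality holds and there are no further $p$-positive representations.

It follows that $x$ is a bijection onto $\bigcup X_\cF$, so $\sum_\J a(x(\J))=\sum_\J a(E_\J)$. Since $a(x(\J))\geq a(E_\J)$ for each $\J$, we have equality for each $\J$.
\end{proof}

\subsection{Type $D$}

\begin{lemma}\label{lem:D4}
In the cuspidal family $\{8_3,2_4,6_4\}$ of type $D_4$, the set $\{8_3,2_4\}$ is covering. If $p\neq2$, then $\{8_3\}$ is covering.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:twist}(b), a left cell module meeting this family has its $p$-positive constituent in it. Let $I$ and $K$ be as in Lemma \ref{lem:values}(a). The representation $6_4=\Lambda^2V$ has nonzero invariants under $W_K$ but not under $W_I$. So it is never $p$-positive, by Lemma \ref{lem:euler}. The representation $2_4$ has nonzero invariants under $W_I$ but not under $W_K$. So it is not $p$-positive for $p\neq2$.
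\end{proof}

\begin{lemma}\label{lem:Dodd}
Let $W$ be of type $D_n$ with $4\leq n\leq7$, and let $p\neq2$. Then the $p$-positive representations are the special ones, and the special constituent of every left cell module is leading.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:lift} and \ref{lem:D4}, every family has a covering set with one element. Apply Lemmas \ref{lem:lower} and \ref{lem:count}.
\end{proof}

\section{The $p$-cells in types $E_6$ and $E_7$}\label{sec:E67}

\subsection{The cuspidal families}

The cuspidal family of $E_6$ is $\{80_7,60_8,90_8,10_9,20_{10}\}$. Each member is fixed by tensoring with $\sgn$. Table \ref{tab:JE6} lists the truncated inductions into it that we need; see \cite{Al,Lu1}. It includes all characters of $D_5$ with $a=7$.

\begin{table}[ht]
\[
\begin{array}{lll}
\toprule
\text{subgroup}&E'&\Jind(E')\\ \midrule
2A_2+A_1&\sgn&80_7+60_8+10_9\\
A_3+A_1&\sgn&80_7+60_8+90_8\\
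D_5&15_7&80_7+90_8\\
&5_8&60_8\\
&10_8&90_8+20_{10}\\ \bottomrule
\end{array}
\]
\caption{Truncated induction into the cuspidal family of $E_6$.}\label{tab:JE6}
\end{table}

\begin{lemma}\label{lem:E6}
The cuspidal family of $E_6$ has the covering set $\{80_7,60_8\}$ if $p=2$, the covering set $\{80_7,10_9\}$ if $p=3$, and the covering set $\{80_7\}$ otherwise.
\end{lemma}
\begin{proof}
Let $M$ be a left cell module meeting the family. By Lemma \ref{lem:twist}(b), all its constituents lie in the family. We show that its $p$-positive constituent $E$ lies in the given set. Let $I$ and $K$ be as in Lemma \ref{lem:values}(b). They have types $2A_2+A_1$ and $A_3+A_1$.

By the first two rows of Table \ref{tab:JE6} and Lemma \ref{lem:euler}, we have $E\neq90_8$, and $E=10_9$ is possible only for $p=3$.

Suppose that $E=20_{10}$. Then $10_8$ is leading in some left cell module of $D_5$ contained in the restriction of $M$. The family $\{15_7,5_8,10_8\}$ is the image of $\{8_3,2_4,6_4\}$, in this order, under the second map in \eqref{eq:lift}. By Lemmas \ref{lem:lift} and \ref{lem:D4}, the restriction of $M$ contains $15_7$ or $5_8$. So $M$ contains $80_7$, $90_8$ or $60_8$, and $M^{W_K}\neq0$. Lemma \ref{lem:PF}(c) gives $E^{W_K}\neq0$, which is false.

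Suppose that $E=60_8$. Apply Lemma \ref{lem:top}(b) to $K\subset\{2,\dots,6\}$. The restriction of $E$ to $D_5$ then has a $p$-positive constituent with $\ta=7$. By the table this is $5_8\otimes\sgn$, which is not special. So $p=2$ by Lemma \ref{lem:Dodd}.
\end{proof}

\begin{lemma}\label{lem:E7}
In the cuspidal family $\{512_{11},512_{12}\}$ of type $E_7$, the set $\{512_{11}\}$ is covering.
\end{lemma}
\begin{proof}
By \ref{P3}, the left cell modules of the Hecke algebra are defined over $\mathbb Q(v^2)$. The two characters of degree $512$ are Galois conjugate over this field \cite[Section 9.3]{GP}. So they have equal multiplicities in every left cell module.
\end{proof}

\subsection{The classification}

Every family of $E_6$, $E_7$ or $E_8$ of size $1$, $2$, $3$ or $5$ is obtained from a cuspidal family of the same size, by a sequence of bijections \eqref{eq:lift} and products with one-element families. So Lemmas \ref{lem:lift}, \ref{lem:D4}, \ref{lem:E6} and \ref{lem:E7} give covering sets of the following sizes.
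\begin{equation}\label{eq:cover}
\begin{array}{c|cccc}
|\cF|&1&2&3&5\\ \hline
p=2&1&1&2&2\\
p=3&1&1&1&2\\
p\geq5&1&1&1&1
\end{array}
\end{equation}

\begin{conv}[Reading the tables]
A row of Table \ref{tab:E67} or \ref{tab:E8} gives a character $E$, the special character in its family, and a subsystem $\Phi'$ with $E=j_{W'}^W(E')$. Here $E'$ is the sign character, unless a special character is given after a colon. The subsystem is never parabolic, and this determines it up to conjugacy.

Each $\Phi'$ is a $p$-subsystem for the indicated prime. Indeed, the square of the order of the torsion subgroup of $\bbZ\Phi/\bbZ\Phi'$ divides the Cartan determinant of $\Phi'$. So this order is a power of $p$, and $\Phi'=\Phi\cap(\bbZ\Phi'+p^k\bbZ\Phi)$ for large $k$.
\end{conv}

\begin{table}[ht]
\small
\[
\begin{array}{cclll}
\toprule
&p&E&\text{family}&\Phi'\\ \midrule
E_6&2&15_4&30_3&4A_1\\
&&60_8&80_7&A_3+2A_1\\
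&&15_{16}&30_{15}&A_5+A_1\\
&3&10_9&80_7&3A_2\\ \midrule
E_7&2&35_4&56_3&4A_1\\
&&15_7&120_4&7A_1\\
&&280_8&315_7&A_3+2A_1\\
&&216_9&405_8&A_3+3A_1\\
&&84_{12}&420_{10}&2A_3\\
&&84_{15}&420_{13}&D_4+3A_1\\
&&216_{16}&405_{15}&A_5+A_1\\
&&280_{17}&315_{16}&D_6+A_1:\ (1^4,1^2)\boxtimes\sgn\\
&&15_{28}&120_{25}&A_7\\
&&35_{31}&56_{30}&D_6+A_1\\
&3&70_9&315_7&3A_2\\
&&70_{18}&315_{16}&A_5+A_2\\ \bottomrule
\end{array}
\]
\caption{The non-special $p$-special characters of $E_6$ and $E_7$.}\label{tab:E67}
\end{table}

\begin{remark}
Tables \ref{tab:E67} and \ref{tab:E8} are statements about ordinary characters, and each row can be checked by decomposing an induced character. All but nine rows concern Springer characters of non-special nilpotent orbits; for these compare the tables in \cite{So}. The remaining nine are
\[
15_7,\ 84_{15}\ \text{ in }E_7,\qquad 50_8,\ 1050_{10},\ 175_{12},\ 840_{14},\ 700_{16},\ 168_{24},\ 972_{32}\ \text{ in }E_8.
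\]
As a check on these rows, the sum of all reflections acts on the corresponding polynomials by $21,-3$ and $48,24,24,12,12,0,-20$ respectively. Closely related sets of $j$-induced characters describe unipotent classes in bad characteristic \cite{Lu2}.
\end{remark}

\begin{theorem}[The $p$-cells in types $E_6$ and $E_7$]\label{thm:E67}
Let $W$ be of type $E_6$ or $E_7$. Then $\J\mapsto E_\J$ is a bijection from the two-sided $p$-cells to the $p$-special characters. These are the special characters together with those listed for $p$ in Table \ref{tab:E67}. The cell $\J$ consists of $\dim E_\J$ left $p$-cells, and $E_\J$ is leading in each of their modules.
\end{theorem}
\begin{proof}
Let $Y_\cF$ consist of the special character of $\cF$ and the members of $\cF$ listed for $p$ in the table. They are $p$-positive by Lemma \ref{lem:lower}. For $p=2$ the table has one entry in each family of size $3$ or $5$, and for $p=3$ it has one in each family of size $5$; see \eqref{eq:sizes}. So $|Y_\cF|$ is given by \eqref{eq:cover}.

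By Lemma \ref{lem:count} there are no other $p$-positive representations, and hence no other $p$-special ones. The remaining assertions follow from Lemmas \ref{lem:PF}, \ref{lem:top} and \ref{lem:count}.
\end{proof}

\section{The $p$-cells in type $E_8$}\label{sec:E8}

\subsection{The cuspidal family}

Let $\cF_0$ be the cuspidal family of $E_8$. Its seventeen members have distinct degrees, and in this subsection we name them by their degrees. Each is fixed by tensoring with $\sgn$. Table \ref{tab:JE8} lists the truncated inductions into $\cF_0$ that we need; see \cite{Al,Lu1}. For $E_7$, $E_6+A_1$ and $D_7$ it includes all characters with $a=16$.

\begin{table}[ht]
\small
\[
\begin{array}{lll}
\toprule
\text{subgroup}&E'&\Jind(E')\\ \midrule
A_4+A_3&\sgn&4480+7168+4200+3150+2016+1344+420\\
A_5+A_1&\sgn&4480+2\cdot7168+4200+3150+2016\\
&&\quad{}+5670+4536+5600+2688\\ \midrule
E_7&315_{16}&4480+5670+4536+7168\\
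&280_{17}&7168+5600+4200+2688\\
&70_{18}&3150+2016\\
&280_{18}&5670+4536+1680+1400+5600\\
&35_{22}&1680+70+448\\ \midrule
E_6+A_1&30_{15}\boxtimes\sgn&4480+5670+4536+7168+5600+3150\\
&15_{16}\boxtimes\sgn&7168+4200+2688+2016\\
&15_{17}\boxtimes\sgn&5670+1680+5600+448+1134\\ \midrule
D_7&84_{16}&4480+5670+4536+1400+7168+5600+4200\\
&14_{18}&4200+1344+168\\
&70_{17}&5670+4536+1680+7168+5600+2688\\ \bottomrule
\end{array}
\]
\caption{Truncated induction into the cuspidal family of $E_8$.}\label{tab:JE8}
\end{table}

By Theorem \ref{thm:E67}, the $p$-positive representations with $\ta=16$ of the first two of these subgroups are
\begin{equation}\label{eq:sixteen}
\begin{array}{llll}
E_7:&315_7,&280_8\ \ (p=2),&70_9\ \ (p=3),\\
E_6+A_1:&30_3\boxtimes1,&15_4\boxtimes1\ \ (p=2).&
\end{array}
\end{equation}
They are the sign twists of $315_{16}$, $280_{17}$, $70_{18}$, $30_{15}\boxtimes\sgn$ and $15_{16}\boxtimes\sgn$. Each of them has nonzero invariants under a parabolic subgroup of type $A_5+A_1$. All such subgroups are conjugate in $E_8$.

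One character needs a separate argument, which compares two half twists.

\begin{lemma}\label{lem:7168}
If $p\neq2$, then $7168_{17}$ is not $p$-positive.
\end{lemma}
\begin{proof}
Suppose that $E=7168_{17}$ has an invariant cone $\cK$. Let $W_0$, $W_1$, $W_2$ be the parabolic subgroups on the nodes $\{2,\dots,7\}$, $\{1,\dots,7\}$, $\{2,\dots,8\}$. They have types $D_6$, $E_7$, $D_7$.

Let $E_0\in\Irr W_0$ have bipartition $((4),(2))$. It is the Springer character of the orbit $[7,5]$, it forms a family by itself, and $b(E_0)=2$, $\ta(E_0)=16$. Truncated induction to $E_7$ gives
\begin{equation}\label{eq:E0}
\Jind(E_0\otimes\sgn)=315_{16}+280_{17}+280_{18}.
\end{equation}
In particular $E_0$ occurs in $E$. Let $\bc_0$ and $\J_0$ be the KL cell and the $p$-cell of $E_0$, and put $z=z_{\J_0}$.

\textbf{Step 1: Every KL basis element occurring in $z$ lies in a cell $\geq\bc_0$.}
The representation $E_0$ has nonzero invariants under both standard parabolic subgroups of type $A_5$ of $W_0$. By Lemma \ref{lem:PF}(c), both longest elements are $\leq\J_0$. By \ref{P1}, each $b_y$ occurring in $z$ lies above both of them in the KL order. This order is the closure order on special orbits \cite{BV,Ge}. The two longest elements give the two orbits $[6,6]$, and an orbit above both of these lies above $[7,5]$.

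Consequently, $z$ kills every irreducible representation of $W_0$ with $\ta\leq16$ other than $E_0$. So $z$ acts on $E$ as a nonzero idempotent, whose image lies in the $E_0$-isotypic part.

\textbf{Step 2: Let $\J_i$ be the $p$-cell of $W_i$ containing $\J_0$, for $i=1,2$. Then $c_w$ kills $E$ for all $w\in W_i$ with $w>\J_i$.}
Let $\J\geq\J_i$ be maximal among the $p$-cells of $W_i$ for which $\Irr_\J$ meets the restriction of $E$. By \eqref{eq:apex} it suffices to show that $\J=\J_i$. By Lemma \ref{lem:PF}(c) and positivity, $z$ is nonzero on both $E_\J$ and $E_{\J_i}$.

By Lemma \ref{lem:Dodd} and Theorem \ref{thm:E67}, the only $p$-positive representations of $W_1$ or $W_2$ that can be non-special are $70_9$ and $70_{18}$. They have $\ta\leq16$ and, by \eqref{eq:E0}, do not contain $E_0$. So $z$ kills them. Hence $E_\J=E_\bc$ and $E_{\J_i}=E_{\bc'}$ for some KL cells $\bc,\bc'$ of $W_i$.

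By Step 1, both cells lie above the KL cell of $W_i$ containing $\bc_0$, on whose family $\ta$ equals $16$. By Lemma \ref{lem:top}(a), $E_\J$ occurs in $E$, so $\ta(E_\J)\leq16$. Thus $\bc$ is the cell containing $\bc_0$, and $\bc\leq\bc'$. Lemma \ref{lem:order} gives $\J\leq\J_i$, as required.

\textbf{Step 3: The contradiction.}
Let $w_i$ be the longest element of $W_i$. By Step 2 and Lemma \ref{lem:twist}(a), there is a sign $\varepsilon_i$ with $\varepsilon_iw_iz\cK\subseteq\cK$. Conjugation by $w_i$ induces a diagram automorphism of $W_0$ fixing $E_0$. So $w_i$ commutes with $z$, by the construction of $z$. Hence $\varepsilon_1w_1$ and $\varepsilon_2w_2$ preserve the nonzero cone $z\cK=\cK\cap zE$. They generate a finite group, so summing over an orbit gives a nonzero common fixed vector in $zE$. This vector is fixed by $(w_1w_2)^2$.

In the standard coordinates, $w_1$ negates $e_1,\dots,e_6$ and swaps $e_7$ with $e_8$, while $w_2$ negates $e_2,\dots,e_7$. Therefore $(w_1w_2)^2$ negates exactly $e_7$ and $e_8$. It is the product of the longest elements of $W$ and $W_0$. So it acts on $zE$ by $(-1)^{17}(-1)^2=-1$, a contradiction.
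\end{proof}

\begin{lemma}\label{lem:E8}
The following subset of $\cF_0$ is covering:
\[
\begin{cases}
\{4480,\,7168,\,4200,\,1344,\,168\},&p=2,\\
\{4480,\,3150\},&p=3,\\
\{4480,\,420\},&p=5,\\
\{4480\},&p\geq7.
\end{cases}
\]
\end{lemma}
\begin{proof}
Let $M$ be a left cell module with a leading constituent in $\cF_0$. All its constituents have $\omega=0$ and $a\leq16$, so they lie in $\cF_0$. We show that its $p$-positive constituent $E$ lies in the given set. Let $I$, $K$, $K'$ be as in Lemma \ref{lem:values}(c). They have types $A_4+A_3$, $A_5+A_1$ and $D_4+A_2$.

\textbf{Case 1: $E^{W_K}\neq0$.} Then $E^{W_I}\neq0$ by Lemma \ref{lem:euler}. The first two entries of Table \ref{tab:JE8} leave
\[
E\in\{4480,\,7168,\,4200,\,3150,\,2016\}.
\]
By Lemma \ref{lem:top}(b), the restrictions of $E$ to $E_7$ and to $E_6+A_1$ each contain a representation listed in \eqref{eq:sixteen}.

If $E$ is $3150$ or $2016$, the only constituent with $\ta=16$ of its restriction to $E_7$ is $70_9$. This forces $p=3$. If $E$ is $4200$ or $2016$, the only such constituent for $E_6+A_1$ is $15_4\boxtimes1$. This forces $p=2$. In particular $E\neq2016$. Finally, $E=7168$ forces $p=2$ by Lemma \ref{lem:7168}.

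\textbf{Case 2: $E^{W_K}=0$.} Then $M^{W_K}=0$ by Lemma \ref{lem:PF}(c). Suppose that the restriction of $M$ to $E_7$ or to $E_6+A_1$ had a constituent with $\ta=16$. It would be leading in a left cell module of that subgroup contained in the restriction. By Theorem \ref{thm:E67}, this module would contain one of the representations \eqref{eq:sixteen}. That contradicts $M^{W_K}=0$. By Table \ref{tab:JE8}, all constituents of $M$ therefore lie in
\[
\{1344,\,168,\,420\}.
\]

Suppose that $E$ is $1344$ or $168$. Then $14_{18}$ is leading in a left cell module of $D_7$ contained in the restriction of $M$. If $p\neq2$, this module contains the special character $84_{16}$, by Lemma \ref{lem:Dodd}. But no constituent of $\Jind(84_{16})$ occurs in $M$. So $p=2$.

Suppose that $E=420$. It has nonzero $W_I$-invariants, and we claim that it has no nonzero $W_{K'}$-invariants. Indeed, $\Ind_{W_{K'}}^W1$ is the cohomology of the Springer fibre of a nilpotent element $x$ of type $D_4+A_2$ \cite{AL}. Its constituents belong to orbits whose closures contain $x$. The character $420$ belongs to the orbit $A_4+A_3$, on whose closure $\mathrm{ad}^{10}$ vanishes, whereas $(\mathrm{ad}\,x)^{10}\neq0$. This proves the claim. Lemmas \ref{lem:euler} and \ref{lem:values}(c) now give $p=5$.
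\end{proof}

\subsection{The classification}

\begin{table}[ht]
\small
\[
\begin{array}{clll}
\toprule
p&E&\text{family}&\Phi'\\ \midrule
2&84_4&112_3&4A_1\\
&50_8&210_4&8A_1\\
&400_7&700_6&A_2+4A_1\\
&1344_8&1400_7&A_3+2A_1\\
&1050_{10}&1400_8&A_3+4A_1\\
&1400_{11}&2240_{10}&A_3+A_2+2A_1\\
&972_{12}&2268_{10}&2A_3\\
&840_{14}&4200_{12}&2D_4:\ (1^3,1)\boxtimes(1^3,1)\\
&700_{16}&2800_{13}&D_4+4A_1\\
&3200_{16}&5600_{15}&A_5+A_1\\
&7168_{17}&4480_{16}&A_5+2A_1\\
&4200_{18}&4480_{16}&D_4+A_3\\
&1344_{19}&4480_{16}&D_5+A_3:\ (1^4,1)\boxtimes\sgn\\
&168_{24}&4480_{16}&2D_4\\
&3200_{22}&5600_{21}&D_5+2A_1\\
&840_{26}&4200_{24}&D_5+A_3\\
&700_{28}&2800_{25}&A_7\\
&1400_{29}&2240_{28}&A_7+A_1\\
&972_{32}&2268_{30}&D_6+2A_1\\
&1050_{34}&1400_{32}&D_8:\ (1^6,1^2)\\
&1344_{38}&1400_{37}&E_7+A_1:\ 27_{37}\boxtimes\sgn\\
&400_{43}&700_{42}&D_8:\ (1^7,1)\\
&50_{56}&210_{52}&D_8\\
&84_{64}&112_{63}&E_7+A_1\\ \midrule
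3&448_9&1400_7&3A_2\\
&175_{12}&1400_8&4A_2\\
&3150_{18}&4480_{16}&A_5+A_2\\
&175_{36}&1400_{32}&A_8\\
&448_{39}&1400_{37}&E_6+A_2\\ \midrule
5&420_{20}&4480_{16}&2A_4\\ \bottomrule
\end{array}
\]
\caption{The non-special $p$-special characters of $E_8$.}\label{tab:E8}
\end{table}

\begin{theorem}[The $p$-cells in type $E_8$]\label{thm:E8}
Let $W$ be of type $E_8$. Then $\J\mapsto E_\J$ is a bijection from the two-sided $p$-cells to the $p$-special characters. These are the $46$ special characters together with those listed for $p$ in Table \ref{tab:E8}. In particular, there are $70$, $51$ and $47$ two-sided $p$-cells for $p=2,3,5$, and $46$ for $p\geq7$. The cell $\J$ consists of $\dim E_\J$ left $p$-cells, and $E_\J$ is leading in each of their modules.
\end{theorem}
\begin{proof}
Let $Y_\cF$ consist of the special character of $\cF$ and the members of $\cF$ listed for $p$ in Table \ref{tab:E8}. They are $p$-positive by Lemma \ref{lem:lower}.

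For $p=2$ the table has one entry in each of the twenty families of size $3$ or $5$, and four entries in $\cF_0$. For $p=3$ it has one entry in each of the four families of size $5$, and one in $\cF_0$. For $p=5$ its only entry lies in $\cF_0$. In every case, $|Y_\cF|$ is the size of the covering set given by \eqref{eq:cover} or by Lemma \ref{lem:E8}.

So Lemma \ref{lem:count} applies, and the sets $Y_\cF$ contain all $p$-positive representations. By Lemma \ref{lem:lower} they also contain all $p$-special ones. The remaining assertions follow from Lemmas \ref{lem:PF}, \ref{lem:top} and \ref{lem:count}.
\end{proof}

\end{document}
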